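# Asymmetric Parameterised Holant Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aivasiliotis, Göbel, Roth and Schmitt proved a trichotomy for parameterised holant problems with finitely many symmetric signatures, and left the asymmetric case open. We prove a trichotomy for every class of normalised Boolean signatures that is closed under pinning inputs to 0 and takes finitely many values on each Hamming weight. Over the algebraic numbers, and over every finite field, the edge-coloured problem is either

1. solvable in FPT-linear time, or
2. solvable in time $2^{O(k)}|\Omega|^{\omega}$, but not in FPT-near-linear time unless the Triangle Conjecture fails, or
3. $\#\mathrm W[1]$-hard, respectively $\mathrm{Mod}_p\mathrm W[1]$-hard in characteristic $p$.

We also classify the uncoloured problem, whose modular version was open even for symmetric signatures. There the middle case occurs exactly in characteristic 2. On uniform hypergraphs of rank at least 3 it never occurs.

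Our reductions increase the parameter linearly and make $2^{O(k)}$ oracle calls. For arbitrary classes they use advice that depends only on the parameter. For symmetric signatures they need no advice, and they give nearly tight lower bounds that survive the refutation of the Exponential Time Hypothesis.

## 1 Introduction

Holant problems grew out of Valiant's holographic algorithms [Val08]. Every vertex of a graph carries a function of its incident edges, called a *signature*. The task is to sum the product of the signature values over all edge subsets. In classical complexity, symmetric Boolean signatures were classified first [CGW16]. Removing symmetry took much longer, and a dichotomy for all complex-valued Boolean signatures was announced only recently [LMW26].

### 1.1 Parameterised Holants Beyond Symmetric Signatures

Curticapean [Cur15] introduced parameterised holants, in which only subsets of $k$ edges contribute. For finite sets of symmetric signatures, Aivasiliotis, Göbel, Roth and Schmitt [AGRS25] proved a trichotomy for the edge-coloured problem and a dichotomy for the uncoloured one. They list asymmetric signatures as an open direction, and note that their uncoloured result does not extend to modular counting. Aivasiliotis, Göbel and Roth [AGR26] extended the uncoloured dichotomy to hypergraphs, again for symmetric signatures. To our knowledge these are the strongest previous classifications. Their lower bounds on the exponent assume ETH, which has since been refuted ([Ope26]; see [MIT26]).

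Throughout, $K$ is a finite field or a subfield of the algebraic numbers.

**Definition 1.1 (Signatures).** A *signature* on a finite set $P$ of *ports* is a function $f:2^P\to K$ with $f(\emptyset)=1$. A class $\mathcal F$ of signatures is *admissible* if

- it is *hereditary*: it is closed under renaming ports and under restricting $f$ to the subsets of any $Q\subseteq P$; and
- it is *finitely valued*: for each $r$, the set $\{f(S): f\in\mathcal F,\ |S|=r\}$ is finite.

Any $f$ with $f(\emptyset)\neq0$ can be normalised by scaling. Restriction amounts to pinning the other ports to 0. The second condition is automatic over finite fields and for $\{0,1\}$-valued signatures.

A finite set $\mathcal S$ of signatures $s:\mathbb N\to K$ with $s(0)\ne0$, as in [AGRS25], gives the admissible class of all functions $S\mapsto s(|S|)/s(0)$. We call this *the symmetric case*.

**Definition 1.2 (Holant Problems).** A *grid* $\Omega$ over $\mathcal F$ is a simple graph $G$ together with, for each vertex $v$, a signature $f_v\in\mathcal F$ whose ports are the edges $E(v)$ at $v$. For $A\subseteq E(G)$ put
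$$w(A)=\prod_{v\in V(G)}f_v(A\cap E(v)).$$

- $\text{p-UnColHolant}(\mathcal F)$ asks for $\mathrm{Holant}(\Omega,k)=\sum_{|A|=k}w(A)$.
- $\text{p-Holant}(\mathcal F)$ also receives a colouring $\xi:E(G)\to[k]$. It asks for the sum $\mathrm{Holant}(\Omega,\xi)$ of $w(A)$ over all *colourful* $A$, that is, those with exactly one edge of each colour.

The parameter is $k$. We write $n=|V(G)|$, $m=|E(G)|$ and $|\Omega|=n+m$. The same definitions apply to $h$-uniform hypergraphs without repeated edges.

### 1.2 Our Contributions

For a partition $\sigma$, put $\mu(\sigma)=(-1)^{|\sigma|-1}(|\sigma|-1)!$.

**Definition 1.3 (Fingerprints).** The *fingerprint* of a non-empty set $X$ of ports of $f$ is
$$\chi_f(X)=\sum_{\sigma\in\mathrm{Part}(X)}\mu(\sigma)\prod_{B\in\sigma}f(B).$$
We call $X$ an *interaction* if $|X|\ge2$ and $\chi_f(X)\neq0$. Let $\Delta_r(\mathcal F)$ be the supremum, over all $f\in\mathcal F$ and all ports $a$ of $f$, of the number of interactions of size $r$ that contain $a$.

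Fingerprints are joint cumulants. In the symmetric case, $\chi_f(X)$ is the number $\chi(|X|,s)$ of [AGRS25].

**Definition 1.4 (Types).** The class $\mathcal F$ is of type

- $\mathbb T[\mathsf{Lin}]$ if $\Delta_r(\mathcal F)<\infty$ for every $r\ge2$;
- $\mathbb T[\omega]$ if $\Delta_2(\mathcal F)=\infty$ and every interaction has size 2;
- $\mathbb T[\infty]$ otherwise.

In the symmetric case each $\Delta_r$ is $0$ or $\infty$, so these are the types of [AGRS25]. In general, a non-zero fingerprint need not cause hardness. For example, the signatures "no two consecutive ports are chosen" have interactions of every size, yet their restrictions form a class of type $\mathbb T[\mathsf{Lin}]$. Conversely, a class is of type $\mathbb T[\infty]$ as soon as $\Delta_2=\infty$ and one member has one interaction of size 3.

**Input model.** A signature is supplied as a subroutine. For $r\le k$, it returns the value on a given $r$-set of ports, and it enumerates the interactions of size $r$ through a given port. The time per answer is bounded in terms of $r$. In the symmetric case it suffices to name a member of $\mathcal S$. Our upper bounds count field operations. We fix $\omega>2$ such that $N\times N$ matrices over $K$ can be multiplied in $O(N^\omega)$ operations.

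Our lower bounds come from counting colour-prescribed homomorphisms from a pattern with $\ell$ edges. A problem is *pattern-hard* if this count is a linear combination of $2^{O(\ell)}$ of its values, on instances with $k=O(\ell)$ and size linear in the host graph. It is *cycle-hard* if this holds when the pattern is a cycle. Definition 2.1 gives the details.

Pattern-hardness implies $\#\mathrm W[1]$-hardness, or $\mathrm{Mod}_p\mathrm W[1]$-hardness in characteristic $p$. Cycle-hardness excludes FPT-near-linear time under the Triangle Conjecture.

**Main Theorem 1 (Trichotomy for p-Holant).** *Let $\mathcal F$ be admissible.*

1. *If $\mathcal F$ is of type $\mathbb T[\mathsf{Lin}]$, then $\text{p-Holant}(\mathcal F)$ is solvable in time $g(k)|\Omega|$ for some function $g$.*
2. *If $\mathcal F$ is of type $\mathbb T[\omega]$, then the problem is cycle-hard and solvable in time $2^{O(k)}|\Omega|^\omega$. In the symmetric case, time $2^{O(k)}\min\{n^\omega,n|\Omega|\}$ suffices.*
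3. *If $\mathcal F$ is of type $\mathbb T[\infty]$, then the problem is pattern-hard.*

**Main Theorem 2 (Trichotomy for p-UnColHolant).** *Let $\mathcal F$ be admissible.*

1. *If $\mathcal F$ is of type $\mathbb T[\mathsf{Lin}]$, then $\text{p-UnColHolant}(\mathcal F)$ is solvable in time $g(k)|\Omega|$.*
2. *If $\mathcal F$ is of type $\mathbb T[\omega]$ and $K$ has characteristic 2, then the problem is cycle-hard and solvable in time $\tilde O(|\Omega|^\omega)$, whatever the value of $k$. In the symmetric case, time $O(k^2n^\omega)$ suffices.*
3. *In all other cases, the problem is pattern-hard.*

**Main Theorem 3 (Dichotomy on Hypergraphs).** *Let $\mathcal F$ be admissible and fix $h\ge3$. On $h$-uniform hypergraphs, both problems are solvable in time $g(k)|\Omega|$ if $\mathcal F$ is of type $\mathbb T[\mathsf{Lin}]$. Otherwise both are pattern-hard.*

The function $g$ is computable whenever $\Delta_r$ has a computable upper bound. As in earlier work, finitely many symmetric signatures with $s(0)=0$ can be added without affecting which case applies (Section 6).

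#### Applications of our Main Results

**Symmetric signatures.** Main Theorem 2 classifies the uncoloured problem modulo every prime. In particular, the parity of the number of $k$-matchings is computable in time $O(k^2n^\omega)$, as asked in [AGRS25]. For this one signature, the reduction to a determinant is well known (see [CDH21]).

For type $\mathbb T[\omega]$, the uncoloured hardness proof of [AGRS25] goes through cliques with quadratically many edges. Our linear reduction gives the same quantitative bound in all hard cases. We state it under the Satisfiability Hypothesis (SH) of Stearns and Hunt, which is consistent with the refutation of ETH [MIT26].

**Corollary 1.5.** *Consider the symmetric case over $\mathbb Q$ or a finite field. No problem shown to be pattern-hard in Main Theorems 1–3 is solvable in time $2^{k^{O(1)}}|\Omega|^{O(k^{1-\varepsilon})}$ for any $\varepsilon>0$, unless SH fails (randomised SH, if the field is finite).*

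**Conflict-free edge sets.** Let $\mathcal G$ be a graph class closed under induced subgraphs. An instance consists of $k$, a graph $G$, and for each vertex $v$ a *conflict graph* from $\mathcal G$ on the vertex set $E(v)$. We count the $k$-edge sets that contain no conflicting pair.

**Corollary 1.6.** *If $\mathcal G$ has bounded degree, this problem is solvable in FPT-linear time. Otherwise:*

- *It is $\#\mathrm W[1]$-hard, and $\mathrm{Mod}_p\mathrm W[1]$-hard modulo every odd prime $p$.*
- *Modulo 2, it is solvable in polynomial time if all graphs in $\mathcal G$ are disjoint unions of cliques, and is $\oplus\mathrm W[1]$-hard if not.*

*These reductions are uniform.*

#### The Role of the Hypotheses

The criterion fails for non-hereditary classes. Let $f_d$, on $d$ ports, be the indicator that at most one of the first $\lceil\log d\rceil$ ports is chosen. Over $\mathbb Q$, these signatures have $\Delta_2=\infty$ and interactions of size 3. Yet Lemma 3.1 solves their problem in FPT time $(\log|\Omega|)^{O(k^2)}|\Omega|$.

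Enumeration of interactions is used only for type $\mathbb T[\mathsf{Lin}]$, and some such access is necessary. The signature $f(S)=1+[X\subseteq S]$ has $X$ as its only interaction. If $|X|=k$, distinguishing $f$ from the constant 1 by value queries of size at most $k$ takes $\binom dk$ queries in the worst case.

### 1.3 Technical Contributions

The proofs in [AGRS25] expand the holant in the homomorphism basis [CDM17] and determine which coefficients survive. We instead construct the hard instances directly, in three steps.

1. We simulate fingerprints by signed sums of grids. This uses the fractures of [RSW20], the formula of Leonov and Shiryaev [LS59] for cumulants of products, and the idea of combined signatures [CX15].
2. If some $\Delta_r$ is infinite, the sunflower lemma yields signatures that connect one group of ports to arbitrarily many others. These encode the incidences of a host graph. Sunflowers were used for parameterised Boolean CSPs by Marx [Mar05].
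3. One interaction of size at least 3, or hyperedges of size at least 3, lets us copy a value to many places.

For uncoloured problems of type $\mathbb T[\omega]$, neither way of copying is available. We force certain colours to be used exactly twice, adapting a minimum-weight argument from [AGRS25]. The two edges of such a colour must be distinct, and this produces twice an equality constraint of arity four. The factor 2 explains why characteristic 2 is exceptional.

### 1.4 Conclusion and Future Directions

The trichotomy of [AGRS25] persists without symmetry, once vanishing fingerprints are replaced by interactions of bounded degree. We leave open asymmetric signatures with $f(\emptyset)=0$, classes that are not finitely valued, and larger domains. We also do not know whether the advice in our reductions can always be removed.

### 1.5 Organisation of the Paper

Section 2 collects preliminaries. Section 3 gives the algorithms for Main Theorems 1 and 3, and Section 4 completes their proofs. Section 5 treats uncoloured holants and proves the corollaries. Section 6 covers signatures with $s(0)=0$.

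## 2 Preliminaries

### 2.1 Partitions and Fingerprints

We write $\tau\le\pi$ if the partition $\tau$ refines $\pi$. Möbius inversion on the partition lattice [Sta11, Chapter 3] gives, over every field,
$$f(S)=\sum_{\sigma\in\mathrm{Part}(S)}\ \prod_{X\in\sigma}\chi_f(X), \tag{1}$$
$$\sum_{\pi\ge\tau}\mu(\pi)=\big[\,|\tau|=1\,\big]. \tag{2}$$

Equation (1) determines $\chi_f$ by induction on $|S|$. Hence, if $f$ is a product of signatures on disjoint port sets, then $\chi_f$ agrees with the fingerprint of each factor on subsets of its ports, and vanishes on all other sets. Restricting a signature does not change the fingerprints of the remaining sets.

### 2.2 Parameterised and Fine-Grained Complexity

Let $T$ be a graph with $\ell$ edges and no isolated vertices. A *$T$-coloured graph* is a graph $\Gamma$ with a homomorphism to $T$. We write $D_u$ for its vertices over $u\in V(T)$ and $D_e$ for its edges over $e\in E(T)$. Put $|\Gamma|=|V(\Gamma)|+|E(\Gamma)|$.

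Let $\#\mathrm{cpHom}(T\to\Gamma)$ be the number of tuples $(x_u)\in\prod_uD_u$ with $x_ux_{u'}\in E(\Gamma)$ for all $uu'\in E(T)$. We regard this number as an element of $K$.

**Definition 2.1.** A holant problem is *pattern-hard* if, for all $T$ and $\Gamma$, the number $\#\mathrm{cpHom}(T\to\Gamma)$ is a linear combination of $2^{O(\ell)}$ of its values, on instances with $k=O(\ell)$ and size $O(\ell|\Gamma|)$. The instances and coefficients must be constructible in time $2^{O(\ell)}|\Gamma|$, given finite advice that depends only on $\ell$. The problem is *cycle-hard* if this holds whenever $T$ is a cycle.

The *Triangle Conjecture* [AV14] states that, for some $\gamma>0$, no randomised algorithm detects triangles in $m$-edge graphs in time $O(m^{1+\gamma})$.

*SH* is equivalent to the statement that 3-SAT on formulas of size $N$ cannot be solved in time $2^{O(N^{1-\varepsilon})}$ for any $\varepsilon>0$ [MIT26, Lemma 2.1]. *Randomised SH* also excludes bounded-error algorithms. All lower bounds refer to the ordinary word RAM.

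**Lemma 2.2.**

1. *A pattern-hard problem is $\#\mathrm W[1]$-hard in characteristic 0 and $\mathrm{Mod}_p\mathrm W[1]$-hard in characteristic $p$. The reduction is non-uniform in general, and uniform if the advice is computable.*
2. *A cycle-hard problem is not solvable in time $g(k)\tilde O(|\Omega|)$ unless the Triangle Conjecture fails.*
3. *If a problem over $\mathbb Q$ or a finite field is pattern-hard without advice, then it satisfies the lower bound of Corollary 1.5.*

*Proof.* For part 1, take $T=K_r$. Given a graph with ordered vertex set $V$, define $\Gamma$ on $V\times[r]$ by joining $(v,i)$ and $(v',j)$ if $i<j$, $v<v'$ and $vv'$ is an edge. Then $\#\mathrm{cpHom}(T\to\Gamma)$ counts the $r$-cliques.

For parts 2 and 3 we must decide whether a colour-prescribed homomorphism exists. In characteristic 0, the count tells us. In characteristic $p$, delete each vertex of $\Gamma$ with probability $1/2$. If a homomorphism exists, the resulting count is a non-zero multilinear polynomial of degree $|V(T)|$ in the indicator variables. It is therefore non-zero with probability at least $2^{-|V(T)|}$, so $2^{O(\ell)}$ repetitions suffice.

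Part 2 follows with $T=K_3$, for which the advice is a constant.

Part 3 uses routing through a sparse network, as in [Mar10, CDNW25]. Fix $0<\theta<1$, a 3-CNF formula with $N$ clauses, and a power of two $b=\Theta(N^\theta)$. Repeat clauses so that $b$ divides $N$. Split the literal occurrences into $b$ equal blocks, keeping each clause together.

Sort the occurrences by variable with Batcher's network on $b$ wires. Here each comparator splits the union of two blocks into its lower and upper half. This sorts correctly and uses $O(b\log^2b)$ comparators [Knu98, Section 5.3.4].

Let $T$ be the simple graph whose nodes are the inputs, comparators and outputs, and whose edges are the wires and a path through the outputs in order. Each node handles $O(N/b)$ occurrences. Let $D_u$ consist of the assignments to the variables handled by $u$. At an input node, keep only the assignments that satisfy its clauses. Join assignments at adjacent nodes if they agree on common variables.

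The nodes handling a given variable induce a connected subgraph, because its occurrences end in consecutive outputs. So colour-prescribed homomorphisms correspond to satisfying assignments. We have $\ell=N^{\theta+o(1)}$ and $|\Gamma|=2^{O(N^{1-\theta})}$.

An algorithm as in Corollary 1.5 would decide the instance in time $2^{O(\ell^C)}|\Gamma|^{O(\ell^{1-\varepsilon})}$, where $C\ge1$ is independent of $\theta$ and we may assume $\varepsilon<1$. For $\theta=1/(2C)$, this is $2^{N^{1-\theta\varepsilon+o(1)}}$, contradicting the hypothesis. ∎

## 3 The Tractable Cases

### 3.1 Signatures of Type $\mathbb T[\mathsf{Lin}]$

The *dependency graph* $D$ of $(\Omega,k)$ has vertex set $E(G)$. Two edges are adjacent in $D$ if they lie in a common interaction of size at most $k$ of some $f_v$.

The next proof uses a ratio recursion in the style of Weitz [Wei06]. Coefficients of such polynomials can also be computed through logarithms [PR17], but ratios avoid divisions that fail in positive characteristic.

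**Lemma 3.1.** *Fix $h\ge2$ and let $\Omega$ be an $h$-uniform grid. Given $D$, of maximum degree $\delta$, both $\mathrm{Holant}(\Omega,k)$ and $\mathrm{Holant}(\Omega,\xi)$ can be computed with $(\delta+2)^{O(k^2)}|\Omega|$ operations and value queries.*

*Proof.* Suppose that $|A|\le k$ and $A=A_1\,\dot\cup\,A_2$, with no edge of $D$ between the two parts. Then (1) gives $w(A)=w(A_1)w(A_2)$.

We work in $K[z]/(z^{k+1})$. For $U\subseteq E(G)$, put $Z(U)=\sum_{A\subseteq U}w(A)z^{|A|}$. This is a unit, since its constant term is 1. For $e\in U$, sort the sets $A\ni e$ by the component $P$ of $e$ in $D[A]$. This gives
$$Z(U)=Z(U-e)+\sum_Pw(P)z^{|P|}Z(U\setminus N[P]).$$
Here $P$ ranges over the $D$-connected subsets of $U$ with $e\in P$ and $|P|\le k$, and $N[P]$ is the closed neighbourhood of $P$ in $D$.

Put $R(U,e)=Z(U)/Z(U-e)$. For each $P$, list $(U-e)\cap N[P]$ as $e_1,\dots,e_b$, and let $U_i=U\setminus\{e,e_1,\dots,e_i\}$. Telescoping yields
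$$R(U,e)=1+\sum_Pw(P)z^{|P|}\prod_{i=1}^bR(U_{i-1},e_i)^{-1}.$$

To find the left side modulo $z^{j+1}$, we need the ratios on the right only modulo $z^j$. Modulo $z$, every ratio is 1. So the recursion has depth at most $k$. There are $(\delta+2)^{O(k)}$ sets $P$, and $b\le k(\delta+1)$. Each ratio therefore costs $(\delta+2)^{O(k^2)}$ operations, provided membership in $U$ is easy to test.

Order the edges. Then $Z(E(G))$ is a product of $m$ ratios $R(U,e)$, where $U$ is the initial segment ending in $e$. Every set in the recursion is an initial segment with $O(k^2(\delta+1))$ elements removed, so membership is easy to test. The coefficient of $z^k$ is $\mathrm{Holant}(\Omega,k)$.

The same procedure computes $Z(\xi^{-1}(C))$ for each $C\subseteq[k]$. By inclusion–exclusion,
$$\mathrm{Holant}(\Omega,\xi)=\sum_{C\subseteq[k]}(-1)^{k-|C|}\,[z^k]\,Z(\xi^{-1}(C)).\qquad∎$$

For type $\mathbb T[\mathsf{Lin}]$ we have $\delta\le h\sum_{r=2}^k(r-1)\Delta_r$. The enumeration subroutines construct $D$ in time $g(k)|\Omega|$. This proves all our upper bounds for this type.

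### 3.2 Signatures of Type $\mathbb T[\omega]$

Let $\Omega$ be a grid on a graph, with all interactions of size 2. We index vectors and matrices by the $2m$ half-edges $(v,e)$, where $v\in e$. Define
$$a(v,e)=\chi_{f_v}(\{e\}),\qquad M\big((v,e),(v,e')\big)=\chi_{f_v}(\{e,e'\})\quad(e\neq e').$$
Entries of $M$ between different vertices are zero. The diagonal is left unspecified for now. Let $J$ be the permutation matrix that swaps the two halves of each edge.

By (1), $w(A)$ is a sum over the partitions of the half-edges of $A$ into singletons and pairs. Singletons are weighted by $a$, and pairs by $M$.

In the symmetric case, we can choose the diagonal so that $M=UBU^{\mathsf T}$. Here $U$ is the incidence matrix between half-edges and vertices, and $B$ is diagonal with entries $\chi(2,s_v)$.

**Lemma 3.2.** *$\mathrm{Holant}(\Omega,\xi)$ is computable in time $2^{O(k)}|\Omega|^\omega$. In the symmetric case, it is computable in time $2^{O(k)}\min\{n^\omega,n|\Omega|\}$.*

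*Proof.* A partition as above links the edges of $A$ into paths and cycles. Let $\kappa(C)$ be the total weight of single paths and cycles that use each colour of $C\subseteq[k]$ once and no other colour. Edges of different colours are distinct, so
$$\mathrm{Holant}(\Omega,\xi)=\sum_{\sigma\in\mathrm{Part}([k])}\prod_{C\in\sigma}\kappa(C).$$
Given $\kappa$, dynamic programming over subsets evaluates this sum in $O(3^k)$ operations.

We compute $\kappa$ as in colour coding [AYZ95]. Orient $G$ arbitrarily. Let $J_i$ be the part of $J$ belonging to colour $i$, and let $J_i^+$ keep only its entries from tails to heads. Put $y(\emptyset)=a$, $W(\emptyset)=I$, and
$$y(C)=\sum_{j\in C}MJ_j\,y(C-j),\qquad W(C)=\sum_{j\in C}J_jM\,W(C-j).$$

Let $i=\min C$. Each path or cycle with colour set $C$ has exactly one direction in which its edge of colour $i$ is traversed forwards. Hence
$$\kappa(C)=\sum_{C_1\dot\cup C_2=C-i}y(C_1)^{\mathsf T}J_i^+\,y(C_2)\;+\;\mathrm{tr}\big(J_i^+M\,W(C-i)\big).$$
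The diagonal of $M$ does not contribute, because consecutive edges have different colours. This gives the first bound.

In the symmetric case, $M=UBU^{\mathsf T}$ can be applied to a vector in time $O(|\Omega|)$. By cyclicity of the trace, we may replace $J_j$, $J_i^+$ and $M$ in the trace term by the $n\times n$ matrices $U^{\mathsf T}J_jU$, $U^{\mathsf T}J_i^+U$ and $B$. Each has $O(|\Omega|)$ non-zero entries. Using fast or sparse multiplication gives the second bound. ∎

## 4 Classification for p-Holant

In this section, grids are $h$-uniform for a fixed $h\ge2$, and $\mathcal F$ is admissible.

### 4.1 Isolating Fingerprints by Fractures

Let $H$ be an $h$-uniform hypergraph of minimum degree at least 2. A grid is *$H$-coloured* if it comes with a map $\gamma:V(G)\to V(H)$ that sends each edge bijectively onto an edge of $H$. We call that edge of $H$ its *colour*.

For $u\in V(H)$ and $A\subseteq E(G)$, let $A_u$ be the set of edges of $A$ whose colour contains $u$. Each of them has exactly one vertex in $\gamma^{-1}(u)$. Thus the signatures $f_v$ with $\gamma(v)=u$ have disjoint port sets. Let $F_u$ be their product, and let $\chi_u$ be its fingerprint. By Section 2.1, $\chi_u(X)=\chi_{f_v}(X)$ if $X\subseteq E(v)$ for some $v\in\gamma^{-1}(u)$, and $\chi_u(X)=0$ otherwise.

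For a partition $\sigma$ of $A_u$, let $\tau(\sigma)$ be the finest partition of $E_H(u)$ such that the colours in each block of $\sigma$ lie in a single class. Call $\sigma$ *connecting* if $\tau(\sigma)$ has only one class. Since $\deg u\ge2$, this forces every colour at $u$ to occur in $A$. Define
$$\Phi_u(A)=\sum_{\sigma\text{ connecting}}\ \prod_{X\in\sigma}\chi_u(X),\qquad \Phi(\Omega,k)=\sum_{|A|=k}\ \prod_{u\in V(H)}\Phi_u(A).$$

A *fracture* is a tuple $\pi=(\pi_u)_{u\in V(H)}$ with $\pi_u\in\mathrm{Part}(E_H(u))$. Obtain $\Omega^\pi$ by splitting each $v\in\gamma^{-1}(u)$ into vertices $v^B$, one for each $B\in\pi_u$. The vertex $v^B$ receives the edges at $v$ with colours in $B$, and the corresponding restriction of $f_v$. By heredity, $\Omega^\pi$ is a grid over $\mathcal F$. Put $\mu(\pi)=\prod_u\mu(\pi_u)$.

**Lemma 4.1.** *For every $k$,*
$$\Phi(\Omega,k)=\sum_\pi\mu(\pi)\,\mathrm{Holant}(\Omega^\pi,k).$$
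*For $k=|E(H)|$, we also have*
$$\Phi(\Omega,k)=\sum_{A\text{ colourful}}\prod_u\chi_u(A_u)=\sum_\pi\mu(\pi)\,\mathrm{Holant}(\Omega^\pi,\gamma).$$

*Proof.* Write $A_B$ for the edges of $A$ with colours in $B$. By (1),
$$\prod_{B\in\pi_u}F_u(A_B)=\sum_{\sigma:\ \tau(\sigma)\le\pi_u}\ \prod_{X\in\sigma}\chi_u(X).$$
Multiply by $\mu(\pi_u)$ and sum over $\pi_u$. By (2), the result is $\Phi_u(A)$.

The weight of $A$ in $\Omega^\pi$ is $\prod_u\prod_{B\in\pi_u}F_u(A_B)$. So $\prod_u\Phi_u(A)$ is the sum over $\pi$ of $\mu(\pi)$ times this weight. Summing over all $A$ of size $k$ gives the first identity.

If $k=|E(H)|$, only colourful sets contribute to $\Phi(\Omega,k)$. For a colourful $A$, the only connecting partition of $A_u$ has one block. Summing over colourful sets gives the remaining identities. ∎

If $H$ has bounded degree, there are $2^{O(|E(H)|)}$ fractures, and $|\Omega^\pi|=O(|\Omega|)$.

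### 4.2 Sunflower Signatures

Consider the port set $P_N=[c]\,\dot\cup\,([N]\times[t])$. We call $[c]$ its *core* and $\{i\}\times[t]$ its $i$-th *petal*.

Suppose that $S\subseteq P_N$ meets exactly the petals $i_1<\dots<i_j$. Its *shape* is $(S\cap[c],S_{i_1},\dots,S_{i_j})$, where $S_i=\{x\in[t]:(i,x)\in S\}$.

**Lemma 4.2.** *Suppose that $\mathcal F$ is not of type $\mathbb T[\mathsf{Lin}]$. Then there are $c,t\ge1$ with the following property. For every $k$, there are $\lambda\neq0$ and signatures $\varphi_0,\varphi_1,\ldots\in\mathcal F$ on $P_0,P_1,\dots$ such that*

1. *in every $\varphi_N$, the union of the core and any one petal has fingerprint $\lambda$;*
2. *for $|S|\le k$, the value $\varphi_N(S)$ depends only on the shape of $S$, and not on $N$.*

*For type $\mathbb T[\omega]$, we have $c=t=1$.*

*Proof.* Choose $r$ with $\Delta_r=\infty$. There are arbitrarily many interactions of size $r$ through a single port. By the sunflower lemma [ER60], $\mathcal F$ has arbitrarily large sunflowers of such interactions, with non-empty cores. Some core size $c\in[r-1]$ occurs for arbitrarily large sunflowers. Put $t=r-c$. For type $\mathbb T[\omega]$ we have $r=2$, so $c=t=1$.

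By heredity, for every $N$ there is $f\in\mathcal F$ on $P_N$ in which the core together with any petal is an interaction.

We may assume $k\ge r$. Colour each $I\subseteq[N]$ with $|I|\le k$ by the list of values $f(S)$, indexed by shape, where $|S|\le k$ and $S$ meets exactly the petals in $I$. Since $\mathcal F$ is finitely valued, the number of colours is bounded independently of $N$.

Ramsey's theorem gives arbitrarily large sets of petals that are homogeneous for all sizes $|I|\le k$. Restricting to them, we obtain arbitrarily large members of $\mathcal F$ whose values on sets of size at most $k$ are given by a table of shapes.

There are finitely many possible tables, so one of them occurs for infinitely many $N$. By heredity, it occurs for all $N$. It determines a common fingerprint $\lambda$ for the sets in part 1, and $\lambda\neq0$ because these sets are interactions. ∎

This table is the advice in our reductions. It answers value queries, and it shows that fingerprints of sets of size at most $k$ depend only on shapes. To enumerate the interactions through a port, go through the shapes with non-zero fingerprint and the possible positions of the port in them. For each, list the increasing tuples of petal indices. The same works after deleting some core ports or some coordinates in $[t]$, which are the only restrictions we shall use.

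In the symmetric case no advice is needed. If $\chi(r,s)\ne0$ with $r\ge2$, take $c=r-1$ and $t=1$, and let every $\varphi_N$ be given by $s$.

### 4.3 Connectors

A *$q$-connector* is a connected $h$-uniform hypergraph whose vertices are *legs*, of degree 1, and *inner vertices*, of degree $q$. We require that each edge contains at most one leg, and that distinct edges have distinct sets of inner vertices.

**Lemma 4.3.** *Let $q,h\ge2$ with $(q,h)\neq(2,2)$. For every $L\ge1$, one can efficiently construct a $q$-connector with $qL$ legs and $qh^{q-1}L$ edges.*

*Proof.* Take the points of $[h]^q$ as vertices and the axis-parallel lines as edges. Split the point $(1,\dots,1)$ into $q$ legs, one for each line through it. Call the result $C$.

Every other point reaches $(h,\dots,h)$ by changing its coordinates to $h$ one at a time, without visiting the split point. So $C$ is connected. Two lines with the same inner vertices would have two points in common before the split, and would thus be equal. Hence $C$ is a connector.

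The incidence graph of $C$ has $h^q-1+q+qh^{q-1}$ nodes and $qh^q$ edges. The number of edges minus the number of nodes is
$$h^{q-1}\big((q-1)(h-1)-1\big)+1-q\ \ge\ h^{q-1}+1-q\ >\ 0.$$
So some incidence $x\in e$ lies on a cycle, and $x$ is then an inner vertex.

Take $L$ copies of $C$, indexed by $\mathbb Z/L$. In copy $i$ of $e$, replace copy $i$ of $x$ by copy $i+1$. Each copy of $C$ stays connected without this incidence, so the result is connected. Degrees are unchanged. Copies of the same edge are disjoint, and copies of different edges project to different sets of inner vertices. ∎

For $q=h=2$, a path with three edges is a connector with two legs.

### 4.4 Proof of the Classification

Suppose that $\mathcal F$ is not of type $\mathbb T[\mathsf{Lin}]$, and fix $c,t$ from Lemma 4.2. Let $\Gamma$ be a $T$-coloured graph, and fix $q\ge2$. We consider two situations:

- $(q,h)\ne(2,2)$ and $T$ is arbitrary. Put $\nu=q$.
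- $q=h=2$, $c=t=1$ and $T$ is a cycle. Put $\nu=1$.

In both, there are $q$-connectors $C_u$ with $\nu c\deg_T(u)$ legs for $u\in V(T)$, and $C_e$ with $2\nu t$ legs for $e\in E(T)$.

**The hypergraph $H$.** Start with the disjoint union of these connectors. For each incidence $u\in e$ of $T$ and each $j\in[\nu]$, identify $c$ legs of $C_u$ and $t$ legs of $C_e$ into one *junction* $(u,e,j)$. Use each leg exactly once.

By the definition of connectors, $H$ is $h$-uniform and has no repeated edges. Its degrees are $q$ and $c+t$. It has $O(\ell)$ edges and $2\nu\ell$ junctions.

**The grid $\Omega$.** For every $y\in V(T)\cup E(T)$ and $d\in D_y$, take a copy $C_y^d$ of $C_y$. For every junction $(u,e,j)$ and every $x\in D_u$, form a vertex $(u,e,j,x)$ by identifying

- the $c$ corresponding legs of $C_u^x$, and
- the $t$ corresponding legs of $C_e^d$, for each edge $d\in D_e$ incident to $x$.

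Give this vertex the signature $\varphi_N$, where $N$ is the number of such edges $d$. Its core consists of its edges from $C_u^x$. Each $d$ supplies one petal, ordered as in $C_e$. We choose the signatures $\varphi_N$ for the parameter of the eventual oracle calls, which depends only on $\ell$.

The grid is $H$-coloured, has no repeated edges, and has size $O(\ell|\Gamma|)$. We specify the signatures of inner vertices below.

Call a colourful set $A$ *coherent* if, for every inner vertex $u$ of $H$, the $q$ edges of $A_u$ meet in a single vertex of $\gamma^{-1}(u)$.

**Lemma 4.4.**
$$\sum_{A\text{ coherent}}\ \prod_{u\text{ junction}}\chi_u(A_u)=\lambda^{2\nu\ell}\cdot\#\mathrm{cpHom}(T\to\Gamma).$$

*Proof.* The edges of each connector are connected through inner vertices. So $A$ is coherent exactly if, for each $y$, it consists of the edges of one copy $C_y^{d_y}$.

Consider a junction $(u,e,j)$. The set $A$ selects the core at $(u,e,j,d_u)$. It also selects one petal at $(u,e,j,x)$, where $x$ is the endpoint of $d_e$ in $D_u$. The junction contributes $\lambda$ if $x=d_u$, and 0 otherwise.

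Thus the non-zero terms correspond to the choices with $d_e=\{d_u,d_{u'}\}$ for all $e=uu'$. These are the colour-prescribed homomorphisms. ∎

**Proposition 4.5.** *Suppose that $\mathcal F$ is not of type $\mathbb T[\mathsf{Lin}]$. If $\mathcal F$ is of type $\mathbb T[\infty]$ or $h\ge3$, then both holant problems are pattern-hard. If $\mathcal F$ is of type $\mathbb T[\omega]$ and $h=2$, then both are cycle-hard.*

*Proof.* Choose an interaction of some member of $\mathcal F$. For type $\mathbb T[\infty]$, choose one of size at least 3. Let $q$ be its size and $\eta\ne0$ its fingerprint. Restrict the signature to this interaction, and place the restriction on all inner vertices of $\Omega$.

For a colourful $A$ and an inner vertex $u$, the value $\chi_u(A_u)$ is $\eta$ if the edges of $A_u$ meet in one vertex of $\gamma^{-1}(u)$, and 0 otherwise. Let $I$ be the number of inner vertices of $H$. By Lemmas 4.1 and 4.4,
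$$\Phi(\Omega,|E(H)|)=\eta^I\lambda^{2\nu\ell}\cdot\#\mathrm{cpHom}(T\to\Gamma).$$
Lemma 4.1 expresses the left side through $2^{O(\ell)}$ values of either holant problem.

For type $\mathbb T[\infty]$ or $h\ge3$, we are in the first situation above, so $T$ is arbitrary. Otherwise we are in the second, so $T$ can be any cycle. ∎

*Proof of Main Theorems 1 and 3.* The upper bounds are Lemmas 3.1 and 3.2. The lower bounds are Proposition 4.5. ∎

## 5 Parameterised Uncoloured Holants

For Main Theorem 2, only type $\mathbb T[\omega]$ remains. Throughout this section, $h=2$ and $\mathcal F$ is of this type, until we turn to the corollaries.

### 5.1 Characteristic Two

**Lemma 5.1.** *Let $K$ have characteristic 2. In the notation of Section 3.2, put $M(x,x)=a(x)^2$ for every half-edge $x$. Then*
$$\det(J+zM)=\sum_{k\ge0}\mathrm{Holant}(\Omega,k)^2\,z^{2k}.$$
*Consequently, the time bounds in Main Theorem 2(2) hold.*

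*Proof.* The matrix $J+zM$ is symmetric. In its determinant, every permutation that is not an involution cancels against its inverse. In an involution, a fixed point $x$ contributes $z\,a(x)^2$. A transposition $(x\,y)$ contributes $J(x,y)+z^2M(x,y)^2$.

Expand these products. The pairs that use $J$ form a set $E(G)\setminus A$ of edges. The $2|A|$ remaining half-edges are partitioned into singletons and pairs, and contribute $z^{2|A|}$ times the square of the weight of this partition. Squaring is additive, so the total is $\sum_Aw(A)^2z^{2|A|}$. This proves the identity.

We have $J^2=I$ and $\det J=1$, so the determinant equals $\det(I+zJM)$. Its coefficients are those of the characteristic polynomial of $JM$, which can be computed in $O(m^\omega\log m)$ operations [KG85]. Square roots in the fixed finite field $K$ are unique and take constant time.

In the symmetric case, $M=UBU^{\mathsf T}+\Lambda$ for a diagonal matrix $\Lambda$. Work over $K[z]/(z^{2k+1})$. The matrix $Q=J+z\Lambda$ consists of $m$ invertible $2\times2$ blocks, and
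$$\det(J+zM)=\det Q\cdot\det\big(I_n+zBU^{\mathsf T}Q^{-1}U\big).$$
The last matrix is congruent to the identity modulo $z$. So recursive block elimination needs no pivoting, and takes $O(n^\omega)$ ring operations. Each of these costs $O(k^2)$ field operations. ∎

### 5.2 All Other Characteristics

**Proposition 5.2.** *If $K$ does not have characteristic 2, then $\text{p-UnColHolant}(\mathcal F)$ is pattern-hard.*

*Proof.* Construct $H$ and $\Omega$ as in Section 4.4, with $c=t=1$ and $q=\nu=4$. Junctions have degree 2. Since $\mathcal F$ has no interaction of size 4, we replace the inner vertices by gadgets. There are three gadgets, each with terminals $s_1,\dots,s_4$:

- $W_0$ has two further vertices $\alpha,\beta$ and the edges $s_1\alpha$, $s_2\alpha$, $s_3\beta$, $s_4\beta$ and $\alpha\beta$. We call $\alpha\beta$ *heavy*.
- $W_1$ consists of two disjoint paths of length three, from $s_1$ to $s_3$ and from $s_2$ to $s_4$.
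- $W_2$ consists of two such paths, from $s_1$ to $s_4$ and from $s_2$ to $s_3$.

Number the four edges at each inner vertex of $H$. Let $\rho$ assign a number in $\{0,1,2\}$ to each of the $I$ inner vertices. Replace each inner vertex $u$ of $H$, and each vertex of $\gamma^{-1}(u)$, by a copy of $W_{\rho(u)}$. Attach its $i$-th edge to $s_i$.

Give $\alpha$ and $\beta$ the signature $\varphi_2$, with the heavy edge as the core. All other new vertices have degree 2 and receive $\varphi_1$. We obtain an $H_\rho$-coloured grid $\Omega_\rho$ over $\mathcal F$. Put
$$k=\sum_{u\in V(H_\rho)}(\deg u-1)=8\ell+8I.$$
This does not depend on $\rho$, because each junction contributes 1 and each gadget contributes 8.

**The contributing sets.** Suppose that $|A|=k$ and $\prod_u\Phi_u(A)\ne0$. Only blocks of size at most 2 have non-zero fingerprint. A connecting partition at $u$ therefore needs at least $\deg u-1$ pairs, so $|A_u|\ge2(\deg u-1)$. Since $\sum_u|A_u|=2k$, equality holds at every $u$.

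In particular, a colour incident to a vertex of degree 2 in $H_\rho$ occurs exactly once in $A$. This covers every colour that is not heavy. As $|A_\alpha|=4$, each heavy colour occurs exactly twice. At $\alpha$ and at $\beta$, a connecting partition must pair each of the two non-heavy edges with a different heavy edge.

**The contribution of one gadget.** The edges of $A$ with colours in $E(H)$ form a colourful set $A'$ of $\Omega$. Fix $A'$ and an inner vertex $u$ of $H$. Let $v_1,\dots,v_4\in\gamma^{-1}(u)$ be the vertices at which the four edges of $A'_u$ end. We sum over the remaining edges of $A$, which can be done independently for each $u$. Recall that a pair has non-zero fingerprint only if its two edges meet at a vertex of the relevant colour.

In $W_1$ and $W_2$, each path must stay within one copy of the gadget. The contributions are, respectively,
$$\lambda^8[v_1=v_3][v_2=v_4]\qquad\text{and}\qquad\lambda^8[v_1=v_4][v_2=v_3].$$

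In $W_0$, the terminal $s_i$ forces its gadget edge to lie in the copy that replaces $v_i$, and contributes $\lambda$. Each copy contains only one heavy edge. So $\alpha$ forces $v_1\neq v_2$, selects the heavy edges of these two copies, and contributes $\lambda^2$. The same holds for $\beta$ with $v_3,v_4$. The contribution is
$$\lambda^8\,[v_1\ne v_2]\,\big[\{v_1,v_2\}=\{v_3,v_4\}\big].$$

Checking the cases $v_1=v_2$ and $v_1\neq v_2$ shows that
$$[v_1=v_3][v_2=v_4]+[v_1=v_4][v_2=v_3]-[v_1\ne v_2]\big[\{v_1,v_2\}=\{v_3,v_4\}\big]=2\,[v_1=v_2=v_3=v_4].$$

**Combining the gadgets.** The last identity shows that a signed sum over $\rho$ keeps exactly the coherent sets $A'$. Each junction $u$ contributes $\chi_u(A'_u)$. By Lemma 4.4,
$$\sum_\rho(-1)^{|\rho^{-1}(0)|}\,\Phi(\Omega_\rho,k)=(2\lambda^8)^I\,\lambda^{8\ell}\cdot\#\mathrm{cpHom}(T\to\Gamma).$$
The factor on the right is non-zero. There are $3^I=2^{O(\ell)}$ choices of $\rho$, and Lemma 4.1 evaluates each term with $2^{O(\ell)}$ uncoloured oracle calls. ∎

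*Proof of Main Theorem 2.* Part 1 is Lemma 3.1. Part 2 combines Lemma 5.1 with Proposition 4.5. Part 3 combines Propositions 4.5 and 5.2. ∎

### 5.3 Proofs of the Corollaries

*Proof of Corollary 1.5.* In the symmetric case our reductions need no advice (Section 4.2). Apply Lemma 2.2(3). ∎

*Proof of Corollary 1.6.* The indicator functions of the independent sets of graphs in $\mathcal G$ form an admissible class. By Section 2.1, every interaction induces a connected subgraph. So bounded degree gives type $\mathbb T[\mathsf{Lin}]$, and interactions can be enumerated by local search.

Suppose that $\mathcal G$ has unbounded degree. By Ramsey's theorem, it contains all stars or all cliques. An edge has fingerprint $-1$, so these graphs serve as the signatures $\varphi_N$, with $c=t=1$. They can be written down in polynomial time without advice. Outside characteristic 2, Main Theorem 2 gives hardness.

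An induced path on three vertices has fingerprint 1. If $\mathcal G$ contains it, the class is of type $\mathbb T[\infty]$ modulo 2. If not, all graphs in $\mathcal G$ are disjoint unions of cliques. An $r$-subset of a clique has fingerprint $(-1)^{r-1}(r-1)!$, which is even for $r\ge3$. The class is then of type $\mathbb T[\omega]$ modulo 2, and Main Theorem 2(2) applies. ∎

## 6 Extension to Symmetric Signatures with $s(0)=0$

**Proposition 6.1.** *Main Theorems 1–3 remain true if vertices may also carry signatures from a finite set $\mathcal S_0$ of computable symmetric signatures with $s(0)=0$. The type is still that of $\mathcal F$, and the running times grow by a factor that depends only on $k$.*

*Proof.* The lower bounds are unaffected. If more than $hk$ vertices carry signatures from $\mathcal S_0$, the holant is zero.

Otherwise, choose distinct elements $y_0,\dots,y_k$ of $K$, passing to a finite extension if necessary. For each $s\in\mathcal S_0$, solve a Vandermonde system to write $s(j)=\sum_i\alpha_iy_i^j$ for $0\le j\le k$.

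By multilinearity, the holant is a linear combination of at most $(k+1)^{hk}$ holants in which these vertices carry signatures $S\mapsto y_i^{|S|}$. Such signatures are symmetric and have no interactions. Lemmas 3.1, 3.2 and 5.1 therefore apply to each term. ∎

## References

- [AGR26] P. Aivasiliotis, A. Göbel, M. Roth. Symmetric parameterised Holants on hypergraphs: Towards a classification for parameterised VCSPs. ICALP 2026. arXiv:2508.19794.
- [AGRS25] P. Aivasiliotis, A. Göbel, M. Roth, J. Schmitt. Parameterised Holant problems. ICALP 2025. arXiv:2409.13579.
- [AV14] A. Abboud, V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.
- [AYZ95] N. Alon, R. Yuster, U. Zwick. Color-coding. J. ACM 42, 1995.
- [CDH21] R. Curticapean, H. Dell, T. Husfeldt. Modular counting of subgraphs: Matchings, matching-splittable graphs, and paths. ESA 2021.
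- [CDM17] R. Curticapean, H. Dell, D. Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017.
- [CDNW25] R. Curticapean, S. Döring, D. Neuen, J. Wang. Can you link up with treewidth? arXiv:2410.02606.
- [CGW16] J.-Y. Cai, H. Guo, T. Williams. A complete dichotomy rises from the capture of vanishing signatures. SIAM J. Comput. 45, 2016.
- [Cur15] R. Curticapean. The simple, little and slow things count: On parameterized counting complexity. PhD thesis, Saarland University, 2015.
- [CX15] R. Curticapean, M. Xia. Parameterizing the permanent: Genus, apices, minors, evaluation mod $2^k$. FOCS 2015.
- [ER60] P. Erdős, R. Rado. Intersection theorems for systems of sets. J. London Math. Soc. 35, 1960.
- [KG85] W. Keller-Gehrig. Fast algorithms for the characteristic polynomial. Theoret. Comput. Sci. 36, 1985.
- [Knu98] D. Knuth. The Art of Computer Programming, Volume 3, second edition, 1998.
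- [LMW26] C. Liu, B. Meng, J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081.
- [LS59] V. Leonov, A. Shiryaev. On a method of calculation of semi-invariants. Theory Probab. Appl. 4, 1959.
- [Mar05] D. Marx. Parameterized complexity of constraint satisfaction problems. Comput. Complexity 14, 2005.
- [Mar10] D. Marx. Can you beat treewidth? Theory of Computing 6, 2010.
- [MIT26] MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
- [Ope26] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
- [PR17] V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. SIAM J. Comput. 46, 2017.
- [RSW20] M. Roth, J. Schmitt, P. Wellnitz. Detecting and counting small subgraphs, and evaluating a parameterized Tutte polynomial. arXiv:2011.03433.
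- [Sta11] R. Stanley. Enumerative Combinatorics, Volume 1, second edition, 2011.
- [Val08] L. Valiant. Holographic algorithms. SIAM J. Comput. 37, 2008.
- [Wei06] D. Weitz. Counting independent sets up to the tree threshold. STOC 2006.
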